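\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb,mathtools,enumitem}
\usepackage[centering,vscale=0.75,hscale=0.72]{geometry}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{construction}[equation]{Construction}
\newtheorem{assumption}[equation]{Assumption}
\newtheorem{remark}[equation]{Remark}

\newcommand{\bbA}{\mathbb A}
\newcommand{\bbG}{\mathbb G}
\newcommand{\bbN}{\mathbb N}
\newcommand{\bbP}{\mathbb P}
\newcommand{\bbQ}{\mathbb Q}
\newcommand{\bbR}{\mathbb R}
\newcommand{\bbk}{\Bbbk}
\newcommand{\cA}{\mathcal A}
\newcommand{\cM}{\mathcal M}
\newcommand{\cO}{\mathcal O}
\newcommand{\cT}{\mathcal T}
\newcommand{\fM}{\mathfrak M}
\newcommand{\fc}{\mathfrak c}
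\newcommand{\fd}{\mathfrak d}
\newcommand{\btau}{{\boldsymbol\tau}}
\newcommand{\bgamma}{{\boldsymbol\gamma}}
\newcommand{\bsigma}{{\boldsymbol\sigma}}
\newcommand{\an}{\mathrm{an}}
\newcommand{\ess}{\mathrm{ess}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\vir}{\mathrm{vir}}
\newcommand{\out}{\mathrm{out}}
\newcommand{\Tlog}{T_X^{\log}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Int}{Int}
\DeclareMathOperator{\Sk}{Sk}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Wall}{Wall}
\DeclareMathOperator{\ord}{ord}

\begin{document}
\title[A short proof of the comparison of cylinder counts]
{A short proof of the comparison between non-archimedean and logarithmic cylinder counts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Hinault and Yu expressed the non-archimedean cylinder counts of a smooth affine log Calabi-Yau variety as sums of logarithmic Gromov-Witten invariants.
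We give a short proof of their theorem.
The residue theorem, applied to the volume form, yields a conservation law on tropical curves.
This law shows both that spines are rigid and that log stable maps through a general point have smooth domain.
The comparison then follows by specializing a zero-cycle.
We also obtain a formula for spines that are not transverse to the walls.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Motivations}
The SYZ picture \cite{SYZ} predicts that the mirror of a log Calabi-Yau variety $U$ is assembled from counts of holomorphic disks.
Algebraic geometry offers two versions of these counts.
The non-archimedean theory \cite{Yu,KY,KWY} counts actual curves in the Berkovich space $U^{\an}$, sorted by their spines in the essential skeleton.
The logarithmic theory \cite{GS22} takes virtual counts of maps to a compactification, sorted by tropical type.

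Johnston \cite{Joh} compared the two theories for curves through a general point, with no condition on the spine.
Hinault and Yu \cite{HY} refined this for cylinders to a comparison spine by spine, and deduced that the two scattering diagrams of a surface are equal.
Their proof splits tropical cylinders into broken lines and walls, establishes transversality and rigidity properties for these pieces, and invokes Johnston's comparison and birational invariance \cite{JohBir}.
It then cuts out a substack of a moduli space over a DVR by formal GAGA.
The purpose of this paper is to give a direct proof, whose main tool is the residue theorem on $\bbP^1$.

\subsection{Main results}
Let $(X,D)$ be an snc compactification of $U$, with tropicalization $\Sigma$, and let $d=\dim X$.
Let $\beta$ consist of a curve class $A$ and contact orders $(u_1,u_2,0)$.
A spine $S$ has a non-archimedean count $N(S,A)$.
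A decorated tropical cylinder type $\btau$ has a logarithmic invariant $N_{\btau}$ and a lattice index $k_\tau$.
All of these are recalled in \S\ref{sec:cylinders}.

\begin{theorem}[{Main comparison, \cite[Theorem 1.1]{HY}}]\label{thm:main}
Let $U$ be a connected smooth affine log Calabi-Yau variety, with a compactification satisfying Assumption~\ref{ass}.
For every cylinder spine $S$ of type $\beta$,
\[N(S,A)=\sum_{\btau}k_\tau N_{\btau},\]
where $\btau$ runs over the decorated tropical cylinder types of class $\beta$ with spine of type $S$.
\end{theorem}

Here $\tau$ has \emph{spine of type $S$} if $S$ is the spine of some tropical map of type $\tau$.
The wording of \cite{HY} could also be taken to ask only that the two spines have the same cones and slopes.
We show in \S\ref{sec:types} that the two readings agree for surfaces, and that the second makes the formula false in dimension three.

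We derive Theorem~\ref{thm:main} from a statement that involves neither walls nor transversality.
The position of the contracted leg embeds the cone of a cylinder type $\tau$ in $\Sigma$.
We write $\ev_\tau$ for this embedding, and $S_\tau(b)$ for the spine of the tropical map over $b\in\ev_\tau(\tau)$.
Removing finitely many cones of dimension less than $d$ divides the essential skeleton into \emph{chambers} (Definition~\ref{def:chamber}).

\begin{theorem}[Comparison in a chamber]\label{thm:chamber}
Keep Assumption~\ref{ass}.
Let $S$ be any spine, let $b$ be the image of its contracted leg, and let $\fc$ be any chamber with $b\in\overline{\fc}$.
Then
\[N(S,A)=\sum_{\btau}k_\tau N_{\btau},\]
where $\btau$ runs over the decorated tropical cylinder types of class $\beta$ with $\fc\subset\ev_\tau(\tau)$ and $S_\tau(b)=S$.
\end{theorem}

The proof goes as follows.
Consider the cone of tropical maps attached to a log stable map.
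Contracting the volume form with the slope of an edge gives a $(d-1)$-form on this cone.
By the residue theorem, these forms satisfy Kirchhoff's law at every vertex.
The graph is a tree with only two sources, so the flow is constant along the path joining them and zero elsewhere.
When the contracted leg moves in a chamber, it follows that the spine cannot move unless this leg does (Proposition~\ref{prop:rigid}).

As in \cite{GS22,Joh,HY}, we then send a general point of $X$ to a $0$-stratum of $D$.
Rigidity shows that the log stable maps through the general point are exactly the curves counted by the non-archimedean theory.
It also shows that the spine is locally constant on the special fiber.
The theorem is the equality of the degrees of two rationally equivalent zero-cycles on the open and closed locus with spine $S$.

From logarithmic Gromov-Witten theory, this argument uses only the construction of the moduli spaces and their virtual classes.
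If $b$ lies in a chamber, the two theorems say the same thing.
For the other cylinder spines we must check that the two index sets match.
Since transversality is defined in \cite{HY} by means of wall invariants, this last check (Lemma~\ref{lem:transverse}) quotes the product formulas of \cite{GS22}.

\subsection{Relation to earlier work}
The degeneration of the point constraint comes from \cite[\S6]{GS22} and \cite{Joh}, and sorting the limit by spines is the idea of \cite{HY}.
Our computation of multiplicities is a variant of the decomposition formula \cite{ACGS20}.
In Proposition~\ref{prop:generic}, the use of a nef divisor follows \cite{Joh}, and the generic smoothness argument follows \cite[\S3]{KY}.
The conclusion of Proposition~\ref{prop:rigid} is close to \cite[Lemma 2.5]{GS22} and to the rigidity of transverse spines in \cite{KY}.
Our contribution is to derive it from residues, in a form that controls both fibers of the degeneration.
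For toric targets, the conservation law is a form of the tropical Menelaus relation \cite{Mik,Blo}.
The volume form is applied to families of curves in the theory of skeletal curves \cite[\S8]{KY}, and through residues in Parker's work on threefolds \cite{Par}.

\section{Cylinders and their spines}\label{sec:cylinders}

In this section we recall the two counts, in \S\ref{subsec:na} and \S\ref{subsec:log}, and prove the rigidity of spines in \S\ref{subsec:rigid}.

\subsection{The log Calabi-Yau pair}
Let $\bbk$ be an algebraically closed field of characteristic $0$, with the trivial valuation.
Let $U$ be a connected smooth affine $\bbk$-variety of dimension $d$, and $X$ a projective snc compactification with boundary $D=\sum D_j$.
Put $\Tlog=T_X(-\log D)$.
We need only the following part of the hypotheses of \cite[\S2.1]{HY}.

\begin{assumption}\label{ass}
\leavevmode
\begin{enumerate}[wide]
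\item (Volume form) There is a nowhere vanishing $d$-form $\omega$ on $U$ with at most simple poles along $D$.
Thus $K_X+D\sim\sum a_jD_j$ with $a_j\ge0$, and we call $D_j$ \emph{essential} if $a_j=0$.
\item (Maximality) Some $d$ essential components have a common point.
\item (Semi-positivity, as in \cite{Joh}) There are positive numbers $c_j$ such that $\sum c_jD_j$ is nef.
\end{enumerate}
\end{assumption}

Let $\Sigma$ be the cone complex of $(X,D)$, and $\Sigma^{\ess}$ the subcomplex spanned by the essential components.
A \emph{maximal} cone is one of dimension $d$.
We write $\Lambda_\sigma$ for the lattice of a cone $\sigma$, and $\Int\sigma$ for its relative interior.
Each $D_j$ gives a function $\langle D_j,\cdot\rangle$ on $|\Sigma|$ which is linear on cones.
Points of $|\Sigma|$ are monomial valuations on $\bbk(X)$.
This gives an embedding $|\Sigma|\subset U^{\an}$ with $|\Sigma^{\ess}|=\Sk(U)$.
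Taking valuations of local equations of the $D_j$ gives a continuous retraction $\rho\colon U^{\an}\to|\Sigma|$.

We fix $\beta=(A,(u_1,u_2,0))$, where $u_1,u_2$ are nonzero integral points of $\Sigma^{\ess}$.

\subsection{Non-archimedean cylinder counts}\label{subsec:na}
Mark the points $p_1=0$, $p_2=\infty$, $p_3=1$ of $\bbP^1$.
A \emph{cylinder} is a map $f\colon\bbP^1\to X$ of class $A$, with $f(\bbG_m)\subset U$ and with contact orders $u_1,u_2$ at $p_1,p_2$.
Cylinders form a scheme $\cM^\circ$, with an evaluation map $\ev(f)=f(p_3)$.

Over a valued field, the convex hull of the $p_i$ in $\bbP^{1,\an}$, with its three ends removed, is a tripod $\Gamma$ made of three infinite legs.
The \emph{spine} of a cylinder $f$ is $\Sp(f)=\rho\circ f^{\an}|_\Gamma$.
In general, by a \emph{spine} we mean a continuous map $S\colon\Gamma\to\Sk(U)$ contracting the third leg to a point $b$, its \emph{base point}.

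\begin{definition}\label{def:na}
Extend the valuation $b$ to an algebraic closure of $\bbk(X)$.
The count $N(S,A)$ is the number of cylinders $f$ over this valued field such that $f(p_3)$ is the tautological generic point of $X$ and $\Sp(f)=S$.
\end{definition}

Any two extensions of $b$ are conjugate, so the choice is irrelevant.
We will see that $\ev$ is finite \'etale over the generic point.
Hence $N(S,A)$ is the degree of $\ev|_{\Sp^{-1}(S)}$, computed at $b\in U^{\an}$.
This is the count of \cite[\S1.3]{KY} and \cite[\S2.3]{HY}.

\begin{remark}\label{rem:conventions}
The presentation in \cite{HY} differs in three ways, none of which affects the count.
First, the ground field is extended to a discretely valued field, which preserves degrees.
Second, $X$ is replaced by a toric blowup in which $u_1,u_2$ lie on rays.
This preserves $\rho$ and the set of cylinders, the class on the blowup being determined by $A,u_1,u_2$.
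Third, $\Sp(f)$ is composed with a projection to $\Sk(U)$.
By \eqref{eq:master} below, our spines already lie in $\Sk(U)$.
\end{remark}

\subsection{Logarithmic cylinder counts}\label{subsec:log}
We follow \cite{GS13,ACGS20,ACGS25}.
A \emph{type} $\tau$ will always consist of a tree with legs $L_1,L_2,L_3$ of slopes $u_1,u_2,0$, a cone $\bsigma(\cdot)\in\Sigma$ for each vertex, edge and leg, and a slope $u_e\in\Lambda_{\bsigma(e)}$ for each oriented edge.
We write $v_3$ for the vertex on $L_3$.
The notation $e\ni v$ means that $e$ is an edge or a leg at $v$, oriented away from $v$.

A realizable type has a cone of tropical maps $(h_s)_{s\in\tau}$, also denoted by $\tau$, with dual monoid $Q_\tau$.
The positions $x_v(s)=h_s(v)$ and the edge lengths $\ell_e(s)$ are linear in $s$, and
\begin{equation}\label{eq:edge}
x_{v'}-x_v=\ell_e\,u_e\qquad\text{for an edge $e$ from $v$ to $v'$.}
\end{equation}
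The maps of type exactly $\tau$ are those with $s\in\Int\tau$; equivalently, all $\ell_e(s)>0$ and all $x_v(s)\in\Int\bsigma(v)$.
The convex hull of the legs is a copy of $\Gamma$, and the \emph{spine} of $h_s$ is its restriction to this hull.
We put $\ev_\tau=x_{v_3}$.

\begin{definition}
A \emph{tropical cylinder type} is a realizable balanced type $\tau$ with $\bsigma(L_1),\bsigma(L_2)\in\Sigma^{\ess}$ and $\dim\tau=\dim\ev_\tau(\tau)=d$.
A \emph{decoration} $\btau$ of class $\beta$ assigns to the vertices curve classes with sum $A$.
Let $\cM(X,\btau)$ be the stack of log stable maps marked by $\btau$, and set
\[k_\tau=\big[\Lambda_{\bsigma(v_3)}:\ev_\tau(\Lambda_\tau)\big],\qquad N_{\btau}=\frac{\deg[\cM(X,\btau)]^{\vir}}{|\Aut(\btau)|}.\]
\end{definition}

Here are the foundational facts that we use.

\begin{enumerate}[wide,label=(F\arabic*)]
\item\label{F1}
The stack $\cM$ of genus $0$ basic log stable maps of class $\beta$ is a proper Deligne-Mumford stack \cite{GS13}.
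At a point of type $\tau$ its characteristic monoid is $Q_\tau$, and generization replaces $\tau$ by a face.
The open locus with trivial log structure is $\cM^\circ$.
Evaluation at $p_3$ is a log morphism $\ev\colon\cM\to X$, with tropicalization $\ev_\tau$.
On the component $C_v$ of the domain of a log map $f$, we have
\begin{equation}\label{eq:degree}
\deg f^*\cO(D_j)|_{C_v}=\sum_{e\ni v}\langle D_j,u_e\rangle.
\end{equation}
We denote by $\cT$ the finite set consisting of the types of the points of $\cM$ and all their faces.
These types are balanced \cite[\S2]{GS22}.
If $\tau$ is realizable and $\cM(X,\btau)\ne\emptyset$, then $\tau\in\cT$.

\item\label{F2}
Let $\cA_X$ be the Artin fan of $X$, let $\fM(\cA_X)$ be the stack of genus $0$ prestable basic log maps to $\cA_X$ with contact orders $(u_1,u_2,0)$, and put $\fM=\fM(\cA_X)\times_{\cA_X}X$, using $p_3$.
This stack has pure dimension $d$ and is log smooth over $X$ \cite[\S3]{AW}.
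Its stratum $\fM_\tau$ of type $\tau$ therefore has codimension $\dim\tau$.
The strict morphism $\varepsilon\colon\cM\to\fM$ has a perfect obstruction theory, given by the cohomology of $f^*\Tlog(-p_3)$ \cite[\S4.2]{ACGS25}.
The virtual pullback $\varepsilon^!$ commutes with Gysin maps and finite pushforward \cite{Man}.
We replace $\fM$ by a quasi-compact open neighborhood of $\varepsilon(\cM)$ in which all types belong to $\cT$.

\item\label{F3}
The stack of $\tau$-marked objects of $\fM$ is reduced, pure-dimensional, and finite of degree $|\Aut(\tau)|$ over the closure $\overline{\fM}_\tau$.
Its base change to $\cM$ is the disjoint union of the $\cM(X,\btau)$ over all assignments of curve classes, and their virtual classes are given by virtual pullback \cite[Chapters 3 and 4]{ACGS25}.
For a cylinder type $\tau$, the orbit-stabilizer formula thus gives
\[\deg\varepsilon^![\overline{\fM}_\tau]=\sum_{\btau}N_{\btau},\]
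summed over the isomorphism classes of decorations of $\tau$.
\end{enumerate}

\begin{definition}\label{def:chamber}
From the interior of a maximal cone of $\Sigma^{\ess}$, remove those cones $\ev_\tau(\tau)$, $\tau\in\cT$, which have dimension less than $d$.
A \emph{chamber} $\fc$ is a connected component of what remains.
We write $\cT_{\fc}$ for the set of $\tau\in\cT$ such that $\ev_\tau(\tau)$ meets $\fc$.
\end{definition}

The closures of the chambers cover the maximal essential cones.
Since $\cT$ is closed under taking faces, $\fc$ misses the boundary of every $\ev_\tau(\tau)$.
So for $\tau\in\cT_{\fc}$, the cone $\ev_\tau(\tau)$ has dimension $d$ and contains $\fc$ in its interior.

\subsection{Residues and rigidity}\label{subsec:rigid}
Let $X_\sigma$ be the closed stratum of a cone $\sigma\in\Sigma$, cut out by local equations $z_j$ of components of $D$.
The restrictions of the log vector fields $z_j\partial_{z_j}$ to $X_\sigma$ do not depend on the coordinates.
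They identify $\Lambda_\sigma$ with a lattice of global sections of $\Tlog|_{X_\sigma}$, compatibly with faces.
Evaluating $\omega$ on these sections gives a $\bbk$-valued alternating $d$-form $\omega_\sigma$ on $\Lambda_\sigma$.
It is a nonzero multiple of the determinant if $\sigma$ is maximal and essential, and it is zero otherwise.

For $\tau\in\cT$ and $e\ni v$, define an alternating $(d-1)$-form on $V=\Lambda_\tau\otimes\bbQ$ by
\[\phi_{v,e}(\xi_1,\dots,\xi_{d-1})=\omega_{\bsigma(e)}\big(u_e,x_v(\xi_1),\dots,x_v(\xi_{d-1})\big).\]
If $e$ joins $v$ to $v'$, then $\phi_{v',e}=-\phi_{v,e}$ by \eqref{eq:edge}.

\begin{lemma}[Conservation law]\label{lem:flow}
Let $v$ be a vertex of a type $\tau\in\cT$.
Then $\sum_{e\ni v}\phi_{v,e}=0$.
Moreover, if $\bsigma(v)$ is maximal, then $v$ has valence at least $3$.
\end{lemma}

\begin{proof}
Both claims pass to faces.
The first does so by summing over the vertices that get identified, and the second because contracting a tree of vertices of valence at least $3$ yields another such vertex.
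So let $\tau$ be the type of a log stable map $f$.

The component $C_v$ maps to $X_{\bsigma(v)}$, so each $x_v(\xi_i)$ is a global section of $f^*\Tlog|_{C_v}$.
Using the log differential of $f$, put
\[\theta=\omega\big(df(\cdot),x_v(\xi_1),\dots,x_v(\xi_{d-1})\big).\]
This is a $1$-form on $C_v$, regular except for at most simple poles at the nodes and marked points.
Let $y$ be a coordinate on $C_v$ at the special point corresponding to $e$.
By the definition of contact orders, $df(y\partial_y)$ equals $u_e$ at that point.
Hence the residue of $\theta$ there is $\phi_{v,e}(\xi_1,\dots,\xi_{d-1})$, and the first claim is the residue theorem.

If $\bsigma(v)$ is maximal, then $C_v$ is contracted, and the second claim is stability.
\end{proof}

Call a vertex $v$ \emph{free} if $\bsigma(v)$ is maximal and essential and $x_v$ has rank $d$.
For example, $v_3$ is free whenever $\tau\in\cT_{\fc}$.

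\begin{proposition}[Rigidity of the spine]\label{prop:rigid}
Let $\tau\in\cT$ be a type in which $v_3$ is free.
Let $P$ be the path joining $L_1$ to $L_2$, including these two legs.
\begin{enumerate}[wide]
\item The vertex $v_3$ is trivalent and lies on $P$.
For each edge or leg $e$ of $P$, the cone $\bsigma(e)$ is maximal and essential.
\item If $v\neq v_3$ and $e\ni v$ lie on $P$, then $x_v(V)$ is a hyperplane of $\Lambda_{\bsigma(e)}\otimes\bbQ$ not containing $u_e$.
\item The positions of the vertices of $P$ and the lengths of its edges vanish on $\ker\ev_\tau$.
\end{enumerate}
In particular, for $s\in\tau$ the spine of $h_s$ lies in $\Sk(U)$ and depends only on $b=\ev_\tau(s)$.
We denote it by $S_\tau(b)$.
\end{proposition}

\begin{proof}
The form attached to $L_3$ is zero.
Sum the conservation law over the vertices on one side of an edge.
We find that $\phi_{v,e}=0$ for $e$ outside $P$, and that there is a single form $\alpha$ with $\phi_{v,e}=\pm\alpha$ for all $e$ in $P$.

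By its definition, $\phi_{v,e}$ is nonzero if and only if $\bsigma(e)$ is maximal and essential, $u_e\ne0$, and $x_v(V)+\bbQ u_e$ has dimension $d$.
In that case its kernel $\{\xi:\iota_\xi\phi_{v,e}=0\}$ is $x_v^{-1}(\bbQ u_e)$.

Let $v$ be any free vertex, and let $G$ be the largest subtree containing $v$ whose edges have slope zero.
By \eqref{eq:edge} all vertices of $G$ are free, so they have valence at least $3$.
If there are $m$ of them, then at least $m+2$ edges and legs leave $G$.
Apart from $L_3$, each of these has nonzero slope, hence a nonzero form, and so belongs to $P$.
But a path leaves a subtree at most twice.
Therefore $m=1$, the vertex $v$ carries $L_3$ and two edges or legs of $P$, and $\alpha\neq0$.
This proves (1), and shows that $v_3$ is the only free vertex.

Let $v,e$ be as in (2).
Since $\alpha\ne0$, the space $x_v(V)+\bbQ u_e$ has dimension $d$.
Since $v$ is not free, $x_v(V)$ does not.
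This proves (2), and gives
\[\ker x_v=x_v^{-1}(\bbQ u_e)=\ker\alpha\supset\ker x_{v_3}.\]
So the positions on $P$ vanish on $\ker\ev_\tau$.
The slopes on $P$ are nonzero, so the lengths vanish there too, by \eqref{eq:edge}.
\end{proof}

\section{Comparison of the two counts}\label{sec:comparison}

We describe the generic fiber of $\ev$ in \S\ref{subsec:generic}, and the limit of the fibers of $\fM\to X$ in \S\ref{subsec:special}.
The two theorems are proved in \S\ref{subsec:chamber} and \S\ref{subsec:main}.

\subsection{The generic fiber}\label{subsec:generic}
We start with the standard relation between valuations and tropical types.

\begin{lemma}\label{lem:dvr}
Let $R\supset\bbk$ be a DVR, with valuation $\nu$ scaled arbitrarily.
Let $g\colon\Spec R\to\fM$ be a morphism whose generic point lies over $U$, and let $b\in|\Sigma|$ be the image of this valued point under $\rho$.
If $\tau$ is the type at the closed point, then $b=\ev_\tau(s)$ for some $s\in\tau$.
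If $g$ comes from a log stable map whose generic fiber is a cylinder $f$, we can moreover take $h_s$ to have spine $\Sp(f)$.
\end{lemma}

\begin{proof}
After extending $R$, the pulled back log structure has a chart $\chi\colon Q_\tau\to R$.
The homomorphism $\nu\circ\chi\colon Q_\tau\to[0,\infty]$ is finite on a face $F$.
This face contains the classes of the local equations $z_j$ of $D$, on which $\nu\circ\chi$ gives the coordinates of $b$.
Any homomorphism $F\to\bbR_{\ge0}$ extends to $Q_\tau$: extend it linearly, then add a large multiple of a functional defining $F$.
The resulting $s\in\Hom(Q_\tau,\bbR_{\ge0})=\tau$ satisfies $\ev_\tau(s)=b$.

In the second case $F=Q_\tau$, and the domain is a semistable model of $(\bbP^1,p_1,p_2,p_3)$ with equation $yy'=\chi(\ell_e)$ at the node $e$.
Its skeleton is thus the domain of $h_s$.
Near a special point $e\ni v$, with $y$ restricting to a coordinate on $C_v$, the function $f^*z_j$ is a unit times $\chi(\langle D_j,x_v\rangle)\,y^{\langle D_j,u_e\rangle}$.
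Taking valuations shows that $\rho\circ f^{\an}$ restricts to $h_s$ on the skeleton.
\end{proof}

\begin{proposition}\label{prop:generic}
There is a dense open subset $U^\circ\subset U$ such that every $f\in\ev^{-1}(U^\circ)\subset\cM$ is a cylinder with $f^*\Tlog$ trivial.
Over $U^\circ$, the obstruction theory of $\varepsilon$ vanishes and $\ev$ is finite \'etale.
\end{proposition}

\begin{proof}
The conditions on $f$ are open and $\ev$ is proper.
So it suffices to check them for a point $f$ of the generic fiber of $\ev$ defined over a finite extension $L$ of $\bbk(X)$.

Choose a rational point of a chamber $\fc$.
It is a discrete valuation on $\bbk(X)$, which we extend to $L$.
By properness, after enlarging $L$, the map $f$ extends over the valuation ring.
The type $\tau$ of the limit lies in $\cT_{\fc}$ by Lemma~\ref{lem:dvr}.
The type of $f$ is a face of $\tau$ on which $\ev_\tau$ vanishes, because $f(p_3)\in U$.
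By Proposition~\ref{prop:rigid}, the three marked points of $f$ therefore lie on a single component.

Suppose that the domain has other components.
The function $\psi=\sum c_j\langle D_j,\cdot\rangle$ is positive on $|\Sigma|\setminus0$.
Orient the edges of the type of $f$ away from $v_3$.
Summing \eqref{eq:degree} over the components beyond an edge $e$, we obtain $-\psi(u_e)\ge0$ from semi-positivity.
So $\psi$ does not increase as we move away from $v_3$, where it is zero.
All vertices and edges thus map to the origin, and the unmarked components map into $U$.
They are contracted because $U$ is affine, which contradicts stability.
Hence $f$ is a cylinder.

Every $\bbk$-derivation of $\bbk(X)$ extends to $L$, and so gives a first-order deformation of $f$.
Thus the global sections of $f^*\Tlog$ generate its fiber at $p_3$, and all its line bundle summands have nonnegative degree.
The total degree $-\sum a_j\,A\cdot D_j$ is zero, as $u_1,u_2\in\Sigma^{\ess}$.
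So the bundle is trivial.
It follows that $f^*\Tlog(-p_3)$ has no cohomology, which gives the last assertion.
\end{proof}

Choose a connected finite \'etale cover $U'\to U^\circ$ that splits $\ev$.
We obtain families of cylinders $f_1,\dots,f_n$ over $U'$, where $n\ge0$.
For $w\in(U')^{\an}$ above $b\in\Sk(U)$, form the formal sum
\[Z(b)=\sum_{i=1}^n\,[\Sp(f_{i,w})].\]
It does not depend on $w$.
If $S$ has base point $b$, then $N(S,A)$ is the coefficient of $[S]$ in $Z(b)$.

\subsection{The special fiber}\label{subsec:special}
Fix a chamber $\fc$ in a maximal essential cone $\sigma$, and a rational point $b\in\fc$.

\begin{construction}[Moving point constraint]\label{constr:curve}
Local equations $z_1,\dots,z_d$ of $D$ at the point $o=X_\sigma$ give a strict \'etale map from a neighborhood $X_o$ to $\bbA^d$, with $o$ the only preimage of the origin.
Let $m\in\bbN^d$ be a positive multiple of $b$, and let $K$ be an algebraic closure of the rational function field $\bbk(\lambda_1,\dots,\lambda_d)$.
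Lifting the curve $z_j=\lambda_jt^{m_j}$ through $o$ gives a smooth pointed $K$-curve $(T,0)$ mapping to $X_o$.
Since the $\lambda_j$ are algebraically independent, distinct monomials of a series in $\bbk[\![z_1,\dots,z_d]\!]$ cannot cancel on $T$.
So the generic point of $T$ maps to that of $X$, and a positive multiple $\nu$ of $\ord_0$ restricts to $b$ on $\bbk(X)$.

After passing to a finite cover and shrinking around $0$, the curve $T^*=T\setminus0$ lifts to $U'$, and the maps $f_i\colon T^*\to\cM$ extend to maps $g_i\colon T\to\cM$.
We now extend scalars to $K$, which changes neither $\cT$ nor any virtual degree.
Let $\fM_T$ be the schematic closure of $\fM\times_XT^*$ in the ordinary fiber product $\fM\times_XT$.
It is flat over $T$, of pure relative dimension $0$ by \ref{F2}.
Its fiber $\fM_0$ over $0$ is a closed substack of $\fM$.
\end{construction}

By \ref{F1} and Proposition~\ref{prop:rigid}(1), the $d$-dimensional members of $\cT_{\fc}$ are cylinder types.
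Conversely, they include every cylinder type with $\fc\subset\ev_\tau(\tau)$ that has a decoration of class $\beta$ with $N_{\btau}\ne0$.

\begin{proposition}\label{prop:special}
The type of every point of $\fM_0$ lies in $\cT_{\fc}$, and
\[[\fM_0]=\sum_{\tau\in\cT_{\fc},\ \dim\tau=d}k_\tau\,[\overline{\fM}_\tau].\]
\end{proposition}

\begin{proof}
By flatness, each point of $\fM_0$ is a specialization, along a DVR, from the generic fiber of $\fM_T\to T$.
So the first claim follows from Lemma~\ref{lem:dvr}.
For $\tau\in\cT_{\fc}$, the stratum $\fM_\tau$ has dimension $d-\dim\tau\le0$.
It remains to find the multiplicity of $\fM_0$ along $\fM_\tau$ when $\dim\tau=d$.

In this case $\ev_\tau$ is dual to an inclusion $\bbN^d\subset Q_\tau$, of index $k_\tau$ on the associated groups.
The scheme $Y=X_o\times_{\bbA^d}\Spec K[Q_\tau]$ is log \'etale over $X$.
Let $o'\in Y$ be the point where all monomials $z^q$ with $q\in Q_\tau\setminus0$ vanish.
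Smooth locally near a point of $\fM_\tau$, we can choose a chart by $Q_\tau$ extending $z_1,\dots,z_d$, since this only requires extracting roots of units.
It defines a morphism to $Y$ over $X$ which is strict and log smooth, hence smooth, and $\fM_\tau$ is the preimage of $o'$.
Closures and multiplicities are compatible with smooth pullback, so we may replace $\fM$ by $Y$.

The map $Y\times_XT^*\to T^*$ is pulled back from an isogeny of tori, and is finite \'etale of degree $k_\tau$.
Write $b=\ev_\tau(s)$ with $s\in\Int\tau$.
For $q\in Q_\tau\setminus0$, the power $(z^q)^{k_\tau}$ is a Laurent monomial in the $z_j$, whose valuation on $T$ is $k_\tau\langle q,s\rangle>0$.
Hence the closure of $Y\times_XT^*$ is finite over $T$, and its fiber over $0$ is supported at $o'$.
By flatness, this fiber has length $k_\tau$.
\end{proof}

\subsection{Comparison in a chamber}\label{subsec:chamber}

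\begin{proof}[Proof of Theorem~\ref{thm:chamber}]
We show that, for every $b\in\overline{\fc}$,
\begin{equation}\label{eq:master}
Z(b)=\sum_{\btau}k_\tau N_{\btau}\,[S_\tau(b)],
\end{equation}
where $\btau$ runs over the decorations of the $d$-dimensional types in $\cT_{\fc}$.
The theorem follows by taking the coefficient of $[S]$.

\emph{Step 1: $b$ is a rational point of $\fc$.}
Apply Construction~\ref{constr:curve}, and put $\cM_T=\cM\times_{\fM}\fM_T$, with proper special fiber $\cM_0$.
By Proposition~\ref{prop:generic}, the classes $\varepsilon^![\fM_T]$ and $\sum_i g_{i*}[T]$ agree over $T^*$.
Their difference thus comes from $\cM_0$, and is killed by the Gysin map of the principal divisor $0\in T$.
Applying this Gysin map and Proposition~\ref{prop:special}, we get
\begin{equation}\label{eq:cycles}
\sum_{i=1}^n g_{i*}[0]=\varepsilon^![\fM_0]=\sum_{\tau}k_\tau\,\varepsilon^![\overline{\fM}_\tau]\qquad\text{in }A_0(\cM_0)_{\bbQ}.
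\end{equation}

To a point of $\cM_0$ of type $\tau'\in\cT_{\fc}$, attach the spine $S_{\tau'}(b)$ of Proposition~\ref{prop:rigid}.
If $\tau\in\cT_{\fc}$ is a face of $\tau'$, then $S_\tau(b)=S_{\tau'}(b)$.
So this constructible function on $\cM_0$ is invariant under specialization, hence locally constant.
It equals $S_\tau(b)$ on $\varepsilon^{-1}(\overline{\fM}_\tau)$.
At $g_i(0)$ it equals the spine of $f_i$ for the valuation $\nu$, by Lemma~\ref{lem:dvr}.
Taking the degree of \eqref{eq:cycles} on each level set and using \ref{F3} gives \eqref{eq:master}.

\emph{Step 2: $b$ is any point of $\overline{\fc}$.}
Give the set of maps $\Gamma\to|\Sigma|$ the topology of pointwise convergence, which is Hausdorff.
The spine $S_\tau(b)$ is continuous in $b$.
The spine $\Sp(f_{i,w})$ is continuous in $w$, because each point of $\Gamma$ is a Gauss valuation
\[\sum_m\varphi_m(y-a)^m\longmapsto\min_m\big(w(\varphi_m)+mr\big),\qquad\varphi_m\in\cO_{U'},\]
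with $a\in\{0,1\}$ and $r\in\bbR$ fixed.

Choose $w$ above $b$.
The finite \'etale map $(U')^{\an}\to(U^\circ)^{\an}$ is open, so every neighborhood of $w$ contains a point $w'$ above a rational point $b'\in\fc$.
If the neighborhood is small, then any two of the finitely many spines in \eqref{eq:master} that differ at $(w,b)$ still differ at $(w',b')$.
The identity at $b$ therefore follows from the identity at $b'$ by collecting terms.
\end{proof}

\subsection{Main comparison}\label{subsec:main}
It remains to remove the chamber from the index set when $S$ is transverse.
We first recall the terminology of \cite{GS22} and \cite[\S\S2.2--2.3]{HY}.

A \emph{wall type} $\gamma$ is a realizable balanced tropical type of dimension $d-2$ with a single leg, which sweeps out a cone $\fd_\gamma\subset\Sk(U)$ of dimension $d-1$.
Thus the cone $\gamma_{\out}\subset\gamma\times\bbR_{\ge0}$ parametrizing the points of the leg maps bijectively to $\fd_\gamma$.
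A decoration $\bgamma$ has a punctured Gromov-Witten invariant $W_{\bgamma}$.
The set $\Wall_A$ is a finite collection of $(d-1)$-dimensional cones, called \emph{walls}, each equipped with a tangent vector.
It contains $\fd_\gamma$ whenever $W_{\bgamma}\ne0$ and $A$ minus the class of $\bgamma$ is effective.

A \emph{cylinder spine} of type $\beta$ is a piecewise linear spine, with slopes $u_1,u_2,0$ at infinity and base point interior to a maximal cone, which bends only at walls, by the given vectors, and is transverse to them.
We need the following part of transversality.
\begin{itemize}
\item[(T)] The base point lies on no wall.
The spine avoids the strata of dimension at most $d-2$: the cones of $\Sigma$ and the pairwise intersections of walls of such dimension, and the boundaries of walls.
\end{itemize}
Walls are linked to cylinder types by the product formulas \cite[Lemma 6.6, Construction 4.12 and (4.2)]{GS22}, of which we need only this consequence.
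\begin{itemize}
\item[(P)] Let $\btau$ be a decorated cylinder type with $\bsigma(v_3)\in\Sigma^{\ess}$ and $N_{\btau}\ne0$.
Then each branch attached to the convex hull of its legs is a decorated wall type $\bgamma$ with $W_{\bgamma}\ne0$.
\end{itemize}

\begin{lemma}\label{lem:transverse}
Let $\btau$ be a decorated cylinder type of class $\beta$ with $N_{\btau}\neq0$.
If $s\in\tau$ and the spine of $h_s$ is a cylinder spine, then $s\in\Int\tau$.
\end{lemma}

\begin{proof}
The vertex $v_3$ is free, so Proposition~\ref{prop:rigid} applies.
Let $v\neq v_3$ be a vertex of $P$.
If a branch $\gamma$ is attached at $v$, put $\fd_v=\fd_\gamma$, which is a wall by (P).
Otherwise $v$ is bivalent, so $\bsigma(v)$ is not maximal, and we put $\fd_v=\bsigma(v)$.
In both cases $x_v(\tau)\subset\fd_v$ are cones of dimension $d-1$, so $\Int\fd_v\subset\Int\bsigma(v)$.
By (T), we have $x_v(s)\in\Int\fd_v$.
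In particular, for each branch $\gamma$ at $v$, the image of $s$ in $\gamma_{\out}$ is an interior point.
So every vertex of $h_s$ is interior to its cone, and every edge outside $P$ has positive length.

Suppose that an edge $e$ of $P$, from $v$ to $v'$, has $\ell_e(s)=0$.
Neither end is $v_3$, since the base point lies on no $\fd_v$.
Then $\Int\fd_v$ and $\Int\fd_{v'}$ meet at $x_v(s)$, so $\bsigma(v)=\bsigma(v')$.
They span distinct hyperplanes, by \eqref{eq:edge} and Proposition~\ref{prop:rigid}(2).
Hence $\bsigma(v)$ is maximal, and $\fd_v,\fd_{v'}$ are walls meeting in dimension at most $d-2$.
This contradicts (T).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Choose a chamber $\fc$ whose closure contains the base point $b$ of $S$, and let $N_{\btau}\ne0$.
If $\btau$ occurs in Theorem~\ref{thm:chamber}, then it has spine of type $S$ by Lemma~\ref{lem:transverse}.
Conversely, if it has spine of type $S$, then $S_\tau(b)=S$ and $b\in\Int\ev_\tau(\tau)$.
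So $\ev_\tau(\tau)$ meets $\fc$, and hence contains it.
The sums in the two theorems thus have the same nonzero terms.
\end{proof}

\section{Spines and their combinatorial types}\label{sec:types}

This section justifies our reading of the index set in Theorem~\ref{thm:main}, and is not used in the proof.
The \emph{combinatorial type} of a spine records only its cones and slopes, after erasing the bivalent vertices at which neither changes.

\subsection{Surfaces}
Let $d=2$.
Suppose that $N_{\btau}\ne0$, and that for $s\in\Int\tau$ the spine $S'$ of $h_s$ has the combinatorial type of a cylinder spine $S$.
We claim that $\tau$ has spine of type $S$.

Wall types on a surface start at the origin, so their slopes cannot cancel at a vertex, and no vertex of $S'$ is erased.
Each bivalent vertex of $S$ or $S'$ lies either on a ray of $\Sigma$, or inside a maximal cone on the ray parallel to its bend.
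For $S$ this holds by definition.
For $S'$ it follows from $\phi_{v,e}+\phi_{v,e'}=0$, where $e,e'\ni v$ lie on $P$.
So corresponding bivalent vertices lie on the same rays.
These rays are transverse to the adjacent slopes by Proposition~\ref{prop:rigid}(2), so the position of one such vertex determines all the others.
Hence $S$ is obtained from $S'$ by rescaling and by sliding $v_3$ within its segment.
Both operations preserve $\Int\tau$, which proves the claim.

\subsection{A threefold}
Let $X$ be the blowup of $\bbP^3$ along the line $H=\{z_0=z_1+z_2+z_3=0\}$, and let $D$ be the strict transform of the coordinate planes.
Then $D$ is an ample snc anticanonical divisor, and all hypotheses of \cite{HY} hold.
Let $\sigma=\langle e_1,e_2,e_3\rangle$ be the cone of the point $[1:0:0:0]$.
Let $A$ be the class of a line meeting $H$, and take $u_1=e_1$ and $u_2=e_2+e_3$.
The unique cylinder through a general point $[1:q_1:q_2:q_3]$ is
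\[y\longmapsto\Big[\frac{q_1y+q_2+q_3}{q_1+q_2+q_3}:q_1y:q_2:q_3\Big].\]
For a general base point with $b_1>b_2>b_3>0$, its spine $S_2$ is a cylinder spine contained in $\Int\sigma$, with a single bend at $(b_3,b_2,b_3)$.
Exchanging the indices $2$ and $3$ gives a cylinder spine $S_3$ of the same combinatorial type.
We have $N(S_2,A)=N(S_3,A)=1$.

Let $\btau$ be a decorated cylinder type with $N_{\btau}\ne0$ whose spine has this combinatorial type.
The class $A$ is not a sum of two nonzero effective classes, so all vertices but one have class $0$ and valence at least $3$.
The bending vertex lies in $\Int\sigma$, so it has class $0$ and carries a branch.
This branch must then be a single edge, of slope $(1,1,1)$ by balancing, starting at a univalent vertex of class $A$.
The conditions $\dim\tau=\dim\ev_\tau(\tau)=3$ force this vertex to move on the ray of $e_2$ or of $e_3$.

So there are two such types $\btau_2,\btau_3$, and $S_j$ is the spine of a tropical map of type $\tau_j$ only.
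Theorem~\ref{thm:main} gives $k_{\tau_j}N_{\btau_j}=1$ for $j=2,3$.
The sum over all $\btau$ with the combinatorial spine type of $S_2$ is therefore $2$, whereas $N(S_2,A)=1$.

\begin{thebibliography}{99}

\bibitem{ACGS20}
D.~Abramovich, Q.~Chen, M.~Gross and B.~Siebert,
\emph{Decomposition of degenerate Gromov-Witten invariants},
Compos. Math. 156 (2020).

\bibitem{ACGS25}
D.~Abramovich, Q.~Chen, M.~Gross and B.~Siebert,
\emph{Punctured logarithmic maps},
Mem. Eur. Math. Soc. 15 (2025).

\bibitem{AW}
D.~Abramovich and J.~Wise,
\emph{Birational invariance in logarithmic Gromov-Witten theory},
Compos. Math. 154 (2018).

\bibitem{Blo}
T.~Blomme,
\emph{Refined count for rational tropical curves in arbitrary dimension},
arXiv:2010.05777.

\bibitem{GS13}
M.~Gross and B.~Siebert,
\emph{Logarithmic Gromov-Witten invariants},
J. Amer. Math. Soc. 26 (2013).

\bibitem{GS22}
M.~Gross and B.~Siebert,
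\emph{The canonical wall structure and intrinsic mirror symmetry},
Invent. Math. 229 (2022).

\bibitem{HY}
T.~Hinault and T.~Y.~Yu,
\emph{Non-archimedean cylinder counts are logarithmic Gromov-Witten invariants},
arXiv:2510.18319.

\bibitem{Joh}
S.~Johnston,
\emph{Comparison of non-archimedean and logarithmic mirror constructions via the Frobenius structure theorem},
arXiv:2204.00940.

\bibitem{JohBir}
S.~Johnston,
\emph{Birational invariance in punctured log Gromov-Witten theory},
arXiv:2210.06079.

\bibitem{KWY}
S.~Keel, L.~White and T.~Y.~Yu,
\emph{Log Calabi-Yau mirror symmetry and non-archimedean disks},
arXiv:2411.04067.

\bibitem{KY}
S.~Keel and T.~Y.~Yu,
\emph{The Frobenius structure theorem for affine log Calabi-Yau varieties containing a torus},
Ann. of Math. 198 (2023).

\bibitem{Man}
C.~Manolache,
\emph{Virtual pull-backs},
J. Algebraic Geom. 21 (2012).

\bibitem{Mik}
G.~Mikhalkin,
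\emph{Quantum indices and refined enumeration of real plane curves},
Acta Math. 219 (2017).

\bibitem{Par}
B.~Parker,
\emph{Gromov-Witten invariants of log Calabi-Yau 3-folds are holomorphic lagrangian correspondences},
arXiv:2506.20092.

\bibitem{SYZ}
A.~Strominger, S.-T.~Yau and E.~Zaslow,
\emph{Mirror symmetry is $T$-duality},
Nuclear Phys. B 479 (1996).

\bibitem{Yu}
T.~Y.~Yu,
\emph{Enumeration of holomorphic cylinders in log Calabi-Yau surfaces. I},
Math. Ann. 366 (2016).

\end{thebibliography}
\end{document}
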